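\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\sym}{sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\newcommand{\vt}{\vartheta}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\title[Quantum variance on the vertical geodesic]{Quantum variance on the vertical geodesic for almost every weight and in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

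\begin{abstract}
We evaluate the quantum variance of holomorphic Hecke cusp forms on the vertical geodesic, with a power saving, for almost every individual weight. We also evaluate it over every interval of weights $K<k\le K+G$ with $K^{1/5+\eta}\le G\le K$. The shortest intervals treated before had length $K^{9/10}$. Both results hold with and without the arithmetic weights $L(1,\sym^2f)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_k$ be a basis of $L^2$-normalized holomorphic Hecke cusp forms of even weight $k$ for $SL_2(\Z)$. Holowinsky and Soundararajan \cite{HS} proved that the mass $y^k|f(z)|^2$ equidistributes on the modular surface as $k\to\infty$. This is the holomorphic analogue of the \emph{Quantum Unique Ergodicity} conjecture of Rudnick and Sarnak. Young \cite[Conjecture 1.1]{You} predicts that equidistribution survives restriction to the vertical geodesic. For real $\psi\in C_c^\infty(\R^+)$ put
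\[
\mu_f(\psi)=\int_0^\infty|f(iy)|^2y^k\psi(y)\frac{dy}y,\qquad \mathbb E(\psi)=\frac3\pi\int_0^\infty\psi(y)\frac{dy}y,\qquad \nu_f(\psi)=\mu_f(\psi)-\mathbb E(\psi).
\]
The prediction, which is open, is that $\nu_f(\psi)\to0$. The typical size of $\nu_f(\psi)$ is measured by the \emph{quantum variance}, in its weighted and unweighted forms
\[
V_k=\sum_{f\in H_k}L(1,\sym^2f)\,\nu_f(\psi_1)\nu_f(\psi_2),\qquad V_k^\circ=\sum_{f\in H_k}\nu_f(\psi_1)\nu_f(\psi_2).
\]
By modularity nothing is lost in assuming $\psi(y)=\psi(1/y)$. Then $\tilde\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy$ is even.

On the full surface the variance was computed by Luo and Sarnak \cite{LS}, and for Maass forms Sarnak and Zhao \cite{SaZ} removed the arithmetic weights. The vertical geodesic was first treated by Zenz \cite{Zen}, who evaluated a smooth average of $V_k$ over all $k\asymp K$. Sun and Zhang \cite{SuZ} shortened the average to intervals of length $K^{9/10}$. We shorten it to $K^{1/5+\eta}$, we dispense with it for almost all $k$, and we treat $V_k^\circ$ as well.

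Write $\Pi=\tilde\psi_1(0)\tilde\psi_2(0)$ and $\Psi(s)=\tilde\psi_1(s)\tilde\psi_2(s)\zeta(1-s)\zeta(1+s)$. For $|\Re s|<1$ let
\[
\mathcal C(s)=\frac1{\zeta(2)}\prod_p\Big(1-\frac{p^s+p^{-s}+1-p^{-1}}{p(p+1)}\Big).
\]
With Euler's constant $\gamma$, our main terms are
\begin{align*}
M_k&=\sqrt{\pi k}\,\Big(\frac\Pi4\big(\log k+3\gamma-2\log(4\pi)\big)+\frac1{2\pi i}\int_{(1/2)}\Psi(s)\,ds\Big),\\
M_k^\circ&=\sqrt{\pi k}\,\Big(\frac\Pi4\,\mathcal C(0)(\log k+c_0)+\frac1{2\pi i}\int_{(1/2)}\Psi(s)\mathcal C(s)\,ds\Big).
\end{align*}

\begin{thm}\label{main}
Let $\psi_1,\psi_2\in C_c^\infty(\R^+)$ be real with $\psi_i(y)=\psi_i(1/y)$, and let $k$ run over even integers.

{\rm(a)} There is an absolute $\delta>0$ such that
\[
\sum_{K<k\le2K}|V_k-M_k|\ll K^{3/2-\delta}.
\]

{\rm(b)} For every $\eta>0$ there is $\delta=\delta(\eta)>0$ such that, for $K^{1/5+\eta}\le G\le K$,
\[
\sum_{K<k\le K+G}V_k=\sum_{K<k\le K+G}M_k+O(GK^{1/2-\delta}).
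\]

{\rm(c)} For a suitable absolute constant $c_0$, both statements hold with $V_k^\circ,M_k^\circ$ in place of $V_k,M_k$.
\end{thm}

Because of the absolute values in (a), the formulas $V_k=M_k+O(k^{1/2-\delta/2})$ and $V_k^\circ=M_k^\circ+O(k^{1/2-\delta/2})$ hold for all but $O(K^{1-\delta/2})$ weights $k\le K$. For test functions of mean zero the contour can be moved to the imaginary axis, where $\mathcal C>0$.

\begin{cor}
There is $\delta>0$ with the following property. If $\psi$ is as in Theorem \ref{main} and $\mathbb E(\psi)=0$, then for all but $O(K^{1-\delta})$ even $k\le K$,
\[
\sum_{f\in H_k}\mu_f(\psi)^2=\frac{\sqrt k}{2\sqrt\pi}\int_\R|\tilde\psi(it)\zeta(1+it)|^2\,\mathcal C(it)\,dt+O(k^{1/2-\delta}).
\]
\end{cor}

We expect that there are no exceptional weights, but we do not prove this. The constant $c_0$ is obtained as a limit, and we do not give it in closed form.

\section{Comparing with the earlier results}

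The sum $\sum_kh((k-1)/K)M_k$ has the same four terms as the main theorem in the arXiv version of \cite{Zen}, each multiplied by $2$. The difference is one of normalization. The computation there retains only positive shifts in both factors, which drops a factor $4$. It also applies to $h$ an averaged Petersson formula stated for $2h$, which gains a factor $2$. Our proof does not use that computation.

The exponent $1/5$ also appears in upper bounds for the variance of Maass forms against fixed test functions on the full surface, due to Khan and Young \cite{KY} and to Wang, Wang and Zhu \cite{WWZ}. Those papers, like \cite{Zen} and \cite{SuZ}, start from the Kuznetsov or Petersson formula. We start from the Bergman kernel. The whole main term then comes from the diagonal, including the part that is off-diagonal in \cite{Zen}.

\section{High Level Sketch}

The numbers
\[
A_\psi(n)=\sum_{f\in H_k}\lambda_f(n)\nu_f(\psi),
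\]
where $\lambda_f(n)$ are the normalized Hecke eigenvalues, are the coefficients of a cusp form whose Petersson norm is essentially the variance. Viewing the variance as the norm of a theta lift is an idea of Nelson \cite{Nel}, and Khayutin and Steiner \cite{KS} used the theta lift of the Bergman kernel to bound fourth moments. By Rankin--Selberg theory it is enough to find the mean square of $A_\psi(n)$ for $n$ slightly larger than $k$. Roughly,
\[
A_\psi(n)=\sum_{t^2<4n}a(4n-t^2)e^{ik\theta},\qquad t=2\sqrt n\cos\theta,
\]
where $a$ is built from divisor functions and class numbers. Open the square and let $N=\sqrt K$. The terms $t_1=t_2$ give the main term, of size about $N^3$. With $u=t_1-t_2$ and $v=t_1+t_2$, the other terms give
\begin{equation}\label{theta}
\sum_{u,v,x}a(x)\overline{a(x+uv)}\,e^{ik\vt_u(x,x+uv)},\qquad \vt_u(x,y):=2\arctan\frac u{\sqrt x+\sqrt y}.
\end{equation}

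Averaging over $G$ weights forces $u\ll N/G$. For $G\ge K^{1/5}$ we bound \eqref{theta} by $N^{3+\eps}$ for arbitrary bounded coefficients. We then use the structure of $a$ to save a power in the borderline cases.

The mean square of \eqref{theta} over $k\asymp K$ is trivially $O(N^{6+\eps})$, which is again borderline. Here we save a power for all bounded coefficients. We show that a counterexample could be replaced by one with piecewise linear phases, and we exclude those directly. This scheme is modelled on the trilinear smoothing inequalities of Christ \cite{Chr} and Christ, Durcik and Roos \cite{CDR}, and it uses dual functions in the manner of Peluse and Prendiville \cite{PP}.

\section{Proof of Theorem \ref{main}}

\subsection{Setup}
Throughout, $K$ is large and $K/2\le k\le3K$. The letter $\eps$ denotes an arbitrarily small positive number, and $C,c$ denote positive constants. All three may change from line to line. Implied constants may depend on $\psi_1,\psi_2,\eta,\eps$. A quantity is \emph{negligible} if it is $O_A(K^{-A})$ for all $A$, and we omit such terms. For repeated integration by parts see \cite[Lemma 8.1]{BKY}.

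We write $L_f=L(1,\sym^2f)$, so that $k^{-\eps}\ll L_f\ll k^\eps$ by \cite{HL}. For a sequence $a$ we put $\hat a(\alpha)=\sum_xa(x)e(\alpha x)$ and let $\|a\|$ be its $\ell^2$ norm. Fourier transforms of functions have the same sign. We fix a smooth $W_0\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Finally, $c_q$ is the Ramanujan sum and
\[
\tau_\psi(m)=\sum_{m_1m_2=m}\psi\big(\sqrt{m_1/m_2}\big),
\]
with $\tau_\psi(m)=0$ unless $m$ is a positive integer.

\subsection{Reduction to a Mean Value of Traces}
Fix a nonnegative $w\in C_c^\infty(\R^+)$ of integral $1$. For squarefree $j$ define
\[
\lambda_f^*(j)=\prod_{p\mid j}\frac{p\lambda_f(p^2)-1}{p+1},\qquad
\cN_k(j)=1+\frac1{\sqrt k}\sum_{n\le j^2k}\frac{A_{\psi_1}(n)^2+A_{\psi_2}(n)^2}{\sqrt n}.
\]
Only $j=1$ is needed for parts (a) and (b) of the theorem.

\begin{lem}\label{RS}
We have $\sum_fL_f\nu_f(\psi_i)^2\ll\cN_k(1)$. For $1\le Q,j\le k$,
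\begin{align*}
\mathcal T_k(j)&:=\frac1{kQ}\sum_nw\Big(\frac n{kQ}\Big)A_{\psi_1}(n)A_{\psi_2}(j^2n)\\
&=\frac1{\zeta(2)}\sum_{f\in H_k}L_f\lambda_f^*(j)\nu_f(\psi_1)\nu_f(\psi_2)+O\big(j^Ck^\eps Q^{-1/2}\cN_k(j)\big).
\end{align*}
\end{lem}

\begin{proof}
For real numbers $\alpha_f\ll k^C$ let $B_\alpha(n)=\sum_f\alpha_f\lambda_f(n)$, and consider the cusp form $F_\alpha(z)=\sum_nB_\alpha(n)(4\pi n)^{(k-1)/2}e(nz)$. The standard fundamental domain $\mathcal F$ lies in $y\ge\sqrt3/2$, so Parseval's identity gives
\[
\frac1{\Gamma(k)}\int_{\mathcal F}|F_\alpha|^2y^{k+1/2}\frac{dx\,dy}{y^2}\ll\cN(\alpha):=1+\frac1{\sqrt k}\sum_{n\le k}\frac{B_\alpha(n)^2}{\sqrt n}.
\]
As $\langle F_\alpha,F_\alpha\rangle=\frac{\Gamma(k)}{2\pi^2}\sum_fL_f\alpha_f^2$, the first claim follows. Unfolding gives
\[
\langle F_\alpha E(\cdot,s),F_\beta\rangle=(4\pi)^{-s}\Gamma(s+k-1)\sum_nB_\alpha(n)B_\beta(n)n^{-s}.
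\]
For $\Re s=1/2$ and $|s|\le k^\eps$ we have $E(z,s)\ll k^\eps y^{1/2}$ on $\mathcal F$. For such $s$ the continuation of the last series is therefore $\ll k^{1/2+\eps}(\cN(\alpha)+\cN(\beta))$.

The Hecke relations give
\begin{equation}\label{twist}
\sum_n\frac{\lambda_f(n)\lambda_g(j^2n)}{n^s}=\prod_{p\mid j}\frac{\lambda_g(p^2)-\lambda_f(p)\lambda_g(p)p^{-s}+p^{-2s}}{1-p^{-2s}}\sum_n\frac{\lambda_f(n)\lambda_g(n)}{n^s}.
\end{equation}
Hence $\sum_nA_{\psi_1}(n)A_{\psi_2}(j^2n)n^{-s}$ is a combination of $O(j^\eps)$ series of the above kind, with $\alpha_f,\beta_f$ of the form $\lambda_f(d)\nu_f(\psi_i)$, $d\mid j^2$. For these, $B_\alpha(n)=\sum_{e\mid(n,d)}A_{\psi_i}(nd/e^2)$, so $\cN(\alpha)\ll j^2\cN_k(j)$.

Now apply Mellin inversion to $w$ and move to $\Re s=1/2$. The part $|s|>k^\eps$ is negligible by the convexity bound. The series \eqref{twist} has a pole only if $f=g$. It lies at $s=1$ and has residue $L_f\lambda_f^*(j)/\zeta(2)$.
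\end{proof}

\subsection{Cancellation in Sums over Traces}\label{bil}
Let $1\le S\ll N\le K$. Let $a,b$ be functions on a coset of $\Z$ in $\R$, supported on $x\asymp S^2$. Suppose that $1\le U\le cS$ with $c$ small, and that $UN\ll S^2$. For integers $U\le u<2U$ and a real $\beta$ consider
\begin{equation}\label{Bu}
B_u=\sum_x\sum_{v\in\Z}a(x)\overline{b(x+uv)}\,e(\beta v)\,\omega_u(x,v)\,e^{iK\vt_u(x,x+uv)}.
\end{equation}
Here $\omega_u$ is supported on $v\ll N$, and $\partial_x^i\partial_v^l\omega_u\ll S^{-2i}N^{-l}$ for $x\asymp x+uv\asymp S^2$.

Write $a=\sum_Ia_I$ and $b=\sum_Ib_I$, using a smooth partition of unity into intervals $I$ of length $\asymp UN$. We take them short enough to lie in the range $x\asymp S^2$, and call their centres $x_I$. Put
\[
\lambda=\frac{KU^3}{S^5},\quad\kappa=\frac K{S^3},\quad\Delta=K^\eps\Big(\lambda N+\frac1N\Big),\quad\phi_I(u)=-\frac{Ku^2}{2\pi\sqrt{x_I}\,(4x_I+u^2)}.
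\]
Then $|\phi_I^{(l)}(u)|\asymp\kappa U^{2-l}$ for $l=0,1,2$. Define
\[
\cM_u^\pm(a)=\sum_I\int_0^1|\hat{a_I}(\alpha)|^2\,\#\{l\in\Z:|u\alpha+\beta\mp\phi_I(u)-l|\le\Delta\}\,d\alpha.
\]

\begin{lem}\label{strip}
If $\|a\|,\|b\|\le K^C$, then $B_u\ll K^\eps(N/\Delta)^{1/2}\cM_u^+(a)^{1/2}\cM_u^-(b)^{1/2}$.
\end{lem}

\begin{proof}
Each $a_I$ interacts with $O(1)$ of the $b_J$. Fix $I,J$ and a class $x_0$ modulo $u$, and write $x=x_0+um$, $x+uv=x_0+um'$. We obtain a bilinear form with a smooth kernel $\cK(m,m')$, which we cut off to a square of side $O(N)$.

The amplitude of $\cK$ has $l$-th derivatives $O(N^{-l})$. The phase $K\vt_u/2\pi+\beta(m'-m)$ has mixed second derivative $\asymp\lambda$, and its derivatives of order $l\ge2$ are $O(\lambda N^{2-l})$. Its gradient is $(\phi_I(u)-\beta,\phi_J(u)+\beta)+O(\lambda N)$. So the frequencies of $\cK$ lie within $\Delta$ of this point, up to a negligible error.

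By H\"ormander's bound \cite{Hor} and the trivial bound, the operator on $L^2(\R)$ with kernel $\cK$ has norm $\ll\min(\lambda^{-1/2},N)\ll K^\eps(N/\Delta)^{1/2}$. The operator with kernel $\hat\cK$ has the same norm. We insert the Fourier integral of $\cK$ in the bilinear form and apply this bound. Then we sum over $x_0,I,J$ by Cauchy--Schwarz, using
\[
\sum_{x_0\bmod u}\Big|\sum_ma_I(x_0+um)e(m\xi)\Big|^2=\frac1u\sum_{l\bmod u}\Big|\hat{a_I}\Big(\frac{\xi+l}u\Big)\Big|^2.\qedhere
\]
\end{proof}

To sum over $u$ we count integer points near a curve, by an argument of a familiar kind (compare \cite{Hux}).

\begin{lem}\label{count}
Let $|g''|\asymp\kappa$ on an interval of length $L\ge1$, with $\kappa L\le1$. There is a reduced fraction $r/q$, with $g'-r/q\ll L^{-1}+(\kappa L)^{1/2}$ on the interval, such that the number of integer pairs $(u,l)$ with $|g(u)-l|\le\Delta$ is
\[
\ll1+\kappa^{1/2}L^{3/2}+\Delta L+\frac1q\min\Big(\sqrt{\Delta/\kappa},\ \frac\Delta{\min|g'-r/q|}\Big).
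\]
\end{lem}

\begin{proof}
Let $Z=\min(L,(\kappa L)^{-1/2})$. Choose $q\le Z$ with $|g'-r/q|\le1/(qZ)$ at one point, and put $g_1(u)=g(u)-ru/q$. Then $g_1'\ll1/(qZ)+\kappa L$. Each pair satisfies $|g_1(u)-s/q|\le\Delta$ with $s=ql-ru$, and $s$ determines $u$ modulo $q$. The number of possible $s$ is
\[
\ll1+L/Z+Z\kappa L^2+Z\Delta\ll1+\kappa^{1/2}L^{3/2}+\Delta L.
\]
For given $s$ the real solutions $u$ form at most two intervals, of total length $L_s$ say. They account for at most $2+L_s/q$ pairs, and $L_s$ is bounded by a constant times the minimum in the statement.

It remains to see that $\sum_sL_s\ll q\Delta L+\max_sL_s$. This is clear if $q\Delta\ge1/4$. Otherwise we use that $g_1'$ is monotone: all but $O(1)$ of the intervals have length $O(q\Delta)$ times that of the adjacent gap on the side where $|g_1'|$ is smaller.
\end{proof}

\begin{lem}\label{sieve}
Let $a$ be as above and $K^{1/5}\le G\le K$. Let $k\asymp K$ run over the integers in an interval of length $G$, and let $M$ run over the coset carrying $a$. Then
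\[
\sum_k\sum_{M\asymp N^2}\Big|\sum_{t\in\Z}a(M-t^2)e^{ik\arccos(t/\sqrt M)}\Big|^2\ll K^\eps GN\Big(1+\frac N{\sqrt K}\Big)\|a\|^2.
\]
\end{lem}

\begin{proof}
We may assume that $\|a\|=1$ and that the interval is centred at $K$. Insert smooth majorants in $M$ and $k$, the latter with Fourier transform supported in $[-1/G,1/G]$. Open the square. The terms $t_1=t_2$ give $O(GN)$.

For the others put $u=t_1-t_2$, $v=t_1+t_2$ and $x=M-t_1^2$. By symmetry we may take $U\le u<2U$ with $U\ge1$. We have $M-t_2^2=x+uv$, and the two angles differ by $\vt_u(x,x+uv)$. Poisson summation in $k$ forces $U\ll S/G$. Also $UN\ll S^2$: this is clear if $S\gg N$, and otherwise $|v|\asymp N$ and $uv\ll S^2$. Detecting $u\equiv v\pmod2$ with $\beta\in\{0,1/2\}$, we are left with $G\sum_u|B_u|$.

Apply Lemma \ref{count} with $L=U$, or the trivial count $U(1+\Delta)$ if $\kappa U>1$. This gives
\[
\sum_u\cM_u^\pm\ll1+S\lambda^{1/2}+\Delta U+\sqrt{\Delta/\kappa}.
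\]
By Lemma \ref{strip},
\[
\sum_u|B_u|\ll K^\eps\big(N+NK^{1/2}(U/S)^{5/2}+(NS^3/K)^{1/2}\big).
\]
Since $U/S\ll K^{-1/5}$, the lemma follows.
\end{proof}

\subsection{Variance Computation}
We use three facts from \cite{Zag}. The first is the kernel of the Hecke operator $T_n$, which gives
\begin{equation}\label{kernel}
\sum_{f\in H_k}\lambda_f(n)\mu_f(\psi)=\frac{k-1}{8\pi\sqrt n}\sum_{ad+bc=n}\int_0^\infty\Big(\frac{2\sqrt n}{t-i\sigma}\Big)^k\psi(y)\frac{dy}y,
\end{equation}
where $t=a+d$ and $\sigma=cy+b/y$. With $h=a-d$ and $\rho=cy-b/y$ we have $t^2+\sigma^2=4n+h^2+\rho^2$.

The second is the Eichler--Selberg formula. Write $D=4n-t^2$ and $t=2\sqrt n\cos\theta$ with $0<\theta<\pi$. Put $\fS(D)=6H(D)/(\pi\sqrt D)$, where $H$ is the Hurwitz class number. Then
\begin{equation}\label{ES}
\frac3\pi\sum_{f\in H_k}\lambda_f(n)=\frac{k-1}{4\pi\sqrt n}1_{n=\square}+\frac12\sum_{t^2<4n}ie^{i(k-1)\theta}\fS(D)+O(n^\eps).
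\end{equation}

The third concerns $\fS$. For $D\equiv0,3\pmod4$ let $\mathfrak c_q(D)$ be the mean of $c_q((D+h^2)/4)$ over $h\equiv D\pmod 2$. Then
\[
\sum_q\frac{\mathfrak c_q(D)}{q^s}=\frac{L(s,-D)}{\zeta(2s)},\qquad L(s,dl^2)=L(s,\chi_d)\sum_{e\mid l}\frac{\mu(e)\chi_d(e)}{e^s}\sigma_{1-2s}(l/e)
\]
for fundamental $d$, with $L(s,0)=\zeta(2s-1)$. For $D>0$ the value of the series at $s=1$ is $\fS(D)$. Put $\fS_R(D)=\sum_qW_0(q/R)\mathfrak c_q(D)/q$. Heath-Brown's theorem \cite[Theorem 2]{HB} implies $\sum_{|d|\le X}|L(\frac12+it,\chi_d)|^2\ll X^{1+\eps}(1+|t|)$. A contour shift to $\Re s=1/2$ therefore gives
\begin{equation}\label{SR}
\sum_{0<D\le X}|\fS(D)-\fS_R(D)|^2\ll X^{1+\eps}/R.
\end{equation}

We write $A_\psi=A^g-A^c+A^r$. Here $A^c$ is $\tilde\psi(0)$ times the second term of \eqref{ES}, $A^g$ is the part $bc>0$ of \eqref{kernel}, and $A^r$ is the remainder. Since $d\rho=\sigma\,dy/y$,
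\begin{equation}\label{Ag}
A^g(n)=\frac{k-1}{4\pi\sqrt n}\sum_h\int_\R\Big(1+\frac{h^2+\rho^2}{4n}\Big)^{-k/2}\sum_t\frac{e^{ik\arg(t+i\sigma)}}\sigma\sum_{\substack{bc=m\\ b,c\ge1}}\psi\Big(\frac{\sigma+\rho}{2c}\Big)d\rho,
\end{equation}
where $4m=D+h^2$ and $\sigma=\sqrt{4m+\rho^2}$. Let $A_S^g$ and $A_S^c$ be obtained by inserting a bounded function of $m\asymp S^2$, respectively of $D\asymp S^2$. In the rest of this subsection, $k$ runs over the even integers in an interval of length $G\in[K^{1/5},K]$.

\begin{lem}\label{apriori}
For $1\le N\le K^{11/20}$ we have $\sum_{n\asymp N^2}|A^r(n)|^2\ll K^\eps\min(K^{3/2},KN)$. The pieces with $S>CN$ are negligible, and for $S\ll N$,
\[
\sum_k\sum_{n\asymp N^2}\big(|A_S^g(n)|^2+|A_S^c(n)|^2\big)\ll K^{1+\eps}GS\,(1+N/\sqrt K)^3.
\]
\end{lem}

\begin{proof}
The size of the integrand in \eqref{kernel} restricts us to $h,\rho\ll K^\eps N/\sqrt K$. In particular $m\ll N^2$.

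The scalar matrices cancel the first term of \eqref{ES}. The other terms with $b=c=0$ matter only if $N\gg K^{1/2-\eps}$. They contribute $O(K^{1+\eps}/N)$ for $O(K^\eps N^2/\sqrt K)$ values of $n$. If $bc\le0$ and $(b,c)\ne(0,0)$, then $|\rho|\gg1$, $|\sigma|\le|\rho|$ and $|t|\asymp N$. The phase has $y$-derivative of size $K|\rho|/N\gg K^{9/20}$, so these terms are negligible. This proves the bound for $A^r$.

In $A_S^g$ we may restrict smoothly to $\rho\ll K^\eps(SN/K)^{1/2}$. For $S\gg N$ this has been done already. Otherwise $|t|\asymp N$, and the phase has $\rho$-derivative of size $K|\rho|/(\sigma N)$. This derivative and the amplitude vary on a scale $\gg|\rho|$. Each integration by parts thus gains $(S+|\rho|)N/(K\rho^2)$, which justifies the restriction.

Now apply Minkowski's inequality in $h$ and $\rho$, and then Lemma \ref{sieve} with $M=4n+h^2+\rho^2$ and $\|a\|\ll K^\eps$. The mean square is
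\[
\ll K^\eps\,\frac{K^2}{N^2}\Big(1+\frac N{\sqrt K}\Big)^2\frac{SN}K\cdot GN\Big(1+\frac N{\sqrt K}\Big).
\]
For $A_S^c$, Lemma \ref{sieve} applies directly with $\|a\|^2\ll S^{2+\eps}$.
\end{proof}

Summing dyadically, we obtain for $j\le K^{1/100}$
\begin{equation}\label{Nbound}
\sum_k\cN_k(j)\ll j^CGK^{1/2+\eps}.
\end{equation}

From now on $Q\asymp K^{\delta_0}$ with $\delta_0>0$ small and fixed, $R=Q^2$ and $j\le Q$. We write $X\la Y$ or $X=O_*(Y)$ for $X\ll Q^CY$ with $C$ absolute, and $X\approx Y$ for $X\la Y\la X$. A smooth function is \emph{flat at scale $X$} in a variable $x$ if it is supported on $x\la X$ and its $l$-th derivative is $\ll_lQ^{C(l+1)}X^{-l}$. In several variables we require the corresponding bounds for mixed derivatives.

Let $W_1(D)=1-W_0(Q^4D/K)$ for $D>0$, and $W_1(D)=0$ otherwise. Put
\[
\varrho=\frac k{8n},\qquad z=\varrho(1-i\cot\theta),\qquad g(h)=\sqrt{z/\pi}\,e^{-zh^2},
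\]
\[
A^\flat_\psi(n)=\sum_tie^{i(k-1)\theta}W_1(D)\Big(\sum_{h\equiv t\,(2)}g(h)\tau_\psi\Big(\frac{D+h^2}4\Big)-\frac{\tilde\psi(0)}2\fS_R(D)\Big).
\]
We claim that
\begin{equation}\label{flat}
\sum_k\frac1{KQ}\sum_{n\asymp j^2KQ}|A_\psi(n)-A_\psi^\flat(n)|^2\ll j^CGK^{1/2+\eps}Q^{-1}.
\end{equation}
Indeed, Lemma \ref{apriori} allows us to drop $A^r$ and to insert $W_1(4m)$ in $A^g$ and $W_1(D)$ in $A^c$. Lemma \ref{sieve} and \eqref{SR} allow us to replace $\fS$ by $\fS_R$. What remains has $D\approx K$ and $h,\rho\la1$. There Taylor expansion gives
\[
\Big(\frac{2\sqrt n}{t-i\sigma}\Big)^k=e^{ik\theta-z(h^2+\rho^2)}+O_*(K^{-1}),\qquad\psi\Big(\frac{\sigma+\rho}{2c}\Big)=\psi\big(\sqrt{b/c}\big)+O_*(K^{-1/2}).
\]
We integrate over $\rho$ in \eqref{Ag} and use $k/(4z\sqrt{nD})=ie^{-i\theta}$. This gives $A^\flat_\psi(n)+O_*(1)$ and proves \eqref{flat}.

By Lemma \ref{RS} and \eqref{Nbound}, the same mean square of $A_\psi$ itself is $O(j^CGK^{1/2+\eps})$. So by Cauchy--Schwarz we may replace the product in $\mathcal T_k(j)$ by $\overline{A^\flat_{\psi_1}(n)}A^\flat_{\psi_2}(j^2n)$. Call the two traces $t_1,t_2$. Let $\mathcal D_k(j)$ be the contribution of $t_2=jt_1$, and $\mathcal{OD}_k(j)$ that of $t_2\ne jt_1$. Then
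\begin{equation}\label{split}
\sum_k\big|\mathcal T_k(j)-\mathcal D_k(j)-\mathcal{OD}_k(j)\big|\ll j^CGK^{1/2+\eps}Q^{-1/2}.
\end{equation}

\subsection{Evaluating the Diagonal}
Put
\[
e_j(s)=\prod_{p\mid j}\frac{p(p^s+1+p^{-s})-1}{p+1},\qquad\mathcal Z_j=\frac1{2\pi i}\int_{(1/2)}\Psi(s)e_j(s)\,ds.
\]

\begin{lem}\label{corr}
Let $V$ be flat at scale $K$ and supported on $m\approx K$. Let $(r,q)=1$, $\ell\ne0$ and $q,\ell\la1$. Up to errors $O_*(K^{4/5})$,
\begin{align*}
\sum_m\tau_\psi(m)e(rm/q)V(m)&=\frac{\tilde\psi(0)}q\int V,\\
\sum_m\tau_{\psi_1}(m)\tau_{\psi_2}(j^2m+\ell)V(m)&=\Pi\sum_{e\ge1}\frac{(e,j^2)c_e(\ell)}{e^2}\int V,\\
\sum_m\tau_{\psi_1}(m)\tau_{\psi_2}(j^2m)V(m)&=\frac1{\zeta(2)}\int V(m)\Big(\Pi\Big(\frac{e_j(0)}2\log m+b_j\Big)+2\mathcal Z_j\Big)dm.
\end{align*}
Here $b_j$ depends only on $j$, and $b_1=2\gamma-\zeta'(2)/\zeta(2)$.
\end{lem}

\begin{proof}
The first formula is Poisson summation modulo $q$ in $m_1,m_2$.

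For the second, write $m=m_1m_2$ and $j^2m+\ell=m_3m_4$. Fix $m_2$ and apply Poisson summation to $m_3m_4\equiv\ell\pmod q$, where now $q=j^2m_2\approx\sqrt K$. Only frequencies $n_3,n_4\la1$ matter. The complete sum is $\sum_{d\mid(q,\ell,n_3)}d\,S(n_3\ell/d^2,n_4;q/d)$. By Weil's bound the nonzero frequencies contribute $O_*(K^{3/4})$ in total. At the zero frequency the complete sum equals $q\sum_{e\mid q}c_e(\ell)/e$. Summing over $m_2\equiv0\pmod{e/(e,j^2)}$ gives the main term.

For the third, use $\tau_\psi(m)=\frac1{2\pi i}\int\tilde\psi(s)\sum_{m_1m_2=m}(m_1/m_2)^{s/2}ds$ on the lines $\Re s_1=2\eps$, $\Re s_2=\eps$. By Ramanujan's identity, the resulting Dirichlet series in a variable $s$ is $\zeta(2s)^{-1}\prod_{\pm,\pm}\zeta(s\pm s_1/2\pm s_2/2)$ times the finite product in \eqref{twist}. Moving to $\Re s=1/2$ we cross four poles. Since the $\tilde\psi_i$ are even, the density they produce is the sum of the integrals of
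\[
\tilde\psi_1(s_1)\tilde\psi_2(s_2)\frac{\zeta(1+s_1)\zeta(1+s_2)\zeta(1+s_1+s_2)}{\zeta(2+s_1+s_2)}E_j(s_1,s_2)\,m^{(s_1+s_2)/2}\,\frac{ds_1ds_2}{(2\pi i)^2}
\]
over the four contours $\Re s_1=\pm2\eps$, $\Re s_2=\pm\eps$. Here $E_j$ is the finite product at $s=1+(s_1+s_2)/2$, so that $E_j(-s_2,s_2)=e_j(s_2)$.

Move $s_1$ to real part $-1/2$. Poles are crossed only from the two contours with $\Re s_1=2\eps$. The pole $s_1=-s_2$ gives $\mathcal Z_j/\zeta(2)$ for each. In the residue at $s_1=0$ we move $s_2$ to real part $-1/2$. This crosses the double pole at $0$ once and gives the multiple of $\Pi$.
\end{proof}

\begin{lem}\label{diag}
There are numbers $C_j(Q)$, independent of $k,K,\psi_1,\psi_2$, such that
\[
\mathcal D_k(j)=\frac{\sqrt{\pi k}}{\zeta(2)j}\Big(\frac\Pi4\big(e_j(0)\log k+C_j(Q)\big)+\mathcal Z_j\Big)+O(j^CK^{1/2+\eps}Q^{-1/2}).
\]
Moreover $C_1(Q)=c_*\sqrt Q+3\gamma-2\log(4\pi)+O(Q^{-1/3})$ for some real constant $c_*$.
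\end{lem}

\begin{proof}
In the second factor the Gaussian is $g(h_2/j)/j$. The arguments of the divisor functions are $m=(D+h_1^2)/4$ and $j^2m+\ell$, where $\ell=(h_2^2-j^2h_1^2)/4$. For fixed $t,h_1,h_2$ we sum over $n$ by Lemma \ref{corr}, expanding $\fS_R$ in additive characters. We then replace the sum over $t$ of each parity by $\frac12\int dt=\int_0^\pi\sqrt n\sin\theta\,d\theta$. These steps cost $O_*(K^{3/10})$.

The densities that arise are $O(j^CK^\eps(1+|\log\sin\theta|))$. For those involving $\fS_R$ this follows from \eqref{SR} and Cauchy--Schwarz. Also $\sum_h|g(h)|\ll(\sin\theta)^{-1/2}$. We may therefore remove the factors $W_1$, which affect only $\sin\theta\ll Q^{-2}$.

The terms with $\ell=0$ have $h_2=\pm jh_1$. Their total weight is
\[
\frac{\sqrt n\sin\theta}j\Big(2\sum_h|g(h)|^2-|g(0)|^2\Big)=\frac{\sqrt k}{2j\sqrt\pi}+O\big(\sqrt{k/Q}\big).
\]
Since $m=n\sin^2\theta+O_*(1)$, they contribute the average over $n$ of
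\begin{equation}\label{l0}
\frac{\sqrt{\pi k}}{2\zeta(2)j}\Big(\Pi\Big(\frac{e_j(0)}2\log\frac n4+b_j\Big)+2\mathcal Z_j\Big).
\end{equation}
All other terms give $\Pi\sqrt n$ times a function of $j$, $Q$ and $k/n$. The average is taken against $w(n/kQ)\,dn/(kQ)$, so the first assertion follows.

Now let $j=1$, and note that $\varrho\asymp1/Q$. We compute the function just mentioned. From $\int_0^\pi e^{ix\cot\theta}d\theta=\pi e^{-|x|}$ we get
\[
\int_0^\pi\overline{g(h_1)}g(h_2)\sin\theta\,d\theta=\varrho\,e^{-2\varrho\max(h_1^2,h_2^2)}.
\]
Writing $h_1=y-x$ and $h_2=y+x$, the terms with $\ell\ne0$ give $\Sigma/\zeta(2)$, where
\begin{align*}
\Sigma&=4\varrho\sum_{x,y\ge1}\sigma_{-1}(xy)e^{-2\varrho(x+y)^2}\\
&=2\varrho\int_{(2)}\int_{(2)}\frac{\zeta(s)\zeta(s+1)\zeta(s')\zeta(s'+1)}{\zeta(s+s'+1)}\,\frac{\Gamma(s)\Gamma(s')\Gamma(\frac{s+s'}2)}{\Gamma(s+s')(2\varrho)^{(s+s')/2}}\frac{ds\,ds'}{(2\pi i)^2}.
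\end{align*}
Move both contours to real part $\eps$. In the residues at $s=1$ and at $s'=1$, move the other variable past its double pole at $0$, to real part $-1+\eps$. This yields
\begin{equation}\label{Sigma}
\Sigma=\frac{\zeta(2)^2}{\zeta(3)}-\sqrt{2\pi\varrho}\,\Big(\frac\gamma2+\log\pi-\frac{\zeta'(2)}{\zeta(2)}-\frac12\log(2\varrho)\Big)+O(\varrho^{1-\eps}).
\end{equation}

We show that the terms involving $\fS_R$ give a constant plus $O(\varrho^{1-\eps})$. As a function of $n$, $\mathfrak c_q(4n-t^2)$ has frequencies of exact denominator $q$, with coefficients $O(q^{-1/2})$ by the bound for Gauss sums. So for each parity of $t$ the mean of $\fS_R^2$ is a constant plus $O(1/R)$. By Lemma \ref{corr}, the density of $\tau_\psi(m)\fS_R(4m-h^2)$ is $\tilde\psi(0)$ times
\[
\sum_qW_0\Big(\frac qR\Big)\frac{\mathfrak c_q(-h^2)}{q^2}=\frac{\zeta(2)}{\zeta(4)}\sum_{de\mid h}\frac{\mu(d)}{d^2e^3}+O(R^{-1/2}).
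\]
Let $g_*(h)=\int_0^\pi g(h)\sin\theta\,d\theta$. Since $\hat g(\xi)=e^{-\pi^2\xi^2/z}$ and $\Re(1/z)=\sin^2\theta/\varrho$, we have $\hat{g_*}(0)=2$ and $\hat{g_*}(\xi)\ll\min(1,\varrho/\xi^2)$. Poisson summation gives $\sum_{h\equiv0\,(q)}g_*(h)=2/q+O(\min(q\varrho,\sqrt\varrho))$. Summing this with $q=de$ settles the mixed terms.

Finally $\sqrt n\sqrt{2\pi\varrho}=\sqrt{\pi k}/2$. Combining \eqref{l0} and \eqref{Sigma} gives the formula for $C_1(Q)$.
\end{proof}

\subsection{The Off-Diagonal in Short Intervals}
From now on $N=Q^2\sqrt K$. In $\mathcal{OD}_k(j)$ put
\[
u=jt_1-t_2,\qquad v=jt_1+t_2,\qquad x=j^2(4n-t_1^2).
\]
Then $4j^2n-t_2^2=x+uv$, the angles differ by $\vt_u(x,x+uv)$, and $|u|,|v|\le N$. Integrality of $n,t_1,t_2$ is a condition on $(x,u,v)$ modulo $8j^2$, which we detect with additive characters. Fix $h_1,h_2\la1$, expand $\fS_R$, and split $x$, $x+uv$ and $|u|$ dyadically, the first two smoothly. The remaining weight is flat in $(x,u,v,k)$ at scales $(N^2,N,N,N^2)$, and we separate its variables by Fourier inversion.

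It follows that $K\cdot\mathcal{OD}_k(j)$ is a superposition, independent of $k$ and of total mass $\la1$, of sums $e(\beta''k)O(k)$ and their conjugates, where $\beta''\la1/K$ and
\begin{equation}\label{Ok}
O(k)=\sum_{U\le u<2U}\sum_{v,x}a(x)\overline{b(x+uv)}\,e(\beta'u+\beta v)\,W_0(|v|/N)\,e^{ik\vt_u(x,x+uv)}.
\end{equation}
Here $1\le U\le N$, and $\beta=\beta_0+O_*(1/N)$ with $\beta_0$ a rational of denominator $\la1$. The sequences $a,b$ are \emph{admissible}, meaning that each has one of the forms
\[
e(\alpha_0x)V(x)\qquad\text{or}\qquad e(\alpha_0x)V(x)\,\tau_\psi\Big(\frac{x+x_0}d\Big).
\]
In these, $V$ is flat at scale $N^2$ and supported on a dyadic range $x\approx N^2$. The number $\alpha_0$ is rational, and its denominator and the integers $d,x_0$ are $\la1$.

\begin{lem}\label{annulus}
For admissible $a$ and any fraction $r/q$,
\[
\int_{N^{-3/2}\le|\alpha-r/q|\le B}|\hat a(\alpha)|^2d\alpha\la N^2(B+q^2B^2).
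\]
\end{lem}

\begin{proof}
We have $\hat a(\alpha)\la\sum N^2/s$, summed over the reduced fractions $l/s$ with $s\la N$ and $\alpha-l/s\la N^{-2}$. For the first form this is clear. For the second, apply Poisson summation in $m_2$, and note that each fraction arises from $\la N/s$ values of $m_1$. Each $\alpha$ has $\la1$ such fractions.

The fractions relevant to the integral differ from $r/q$ and lie within $2B$ of it, so $s\ge1/(2qB)$. There are $O(1+BZ^2)$ of them with $s\asymp Z$, and each contributes $\la N^2/Z^2$.
\end{proof}

\begin{lem}\label{short}
Let $0<\eta\le10^{-3}$. For admissible $a,b$, for $\beta$ as above and for $U\le N^{3/5-\eta/2}$, the sums \eqref{Bu} satisfy $\sum_{U\le u<2U}|B_u|\la N^{3-\eta}$.
\end{lem}

\begin{proof}
Put $T=1+U^3/N$. In the notation of Section \ref{bil}, $\kappa\approx1/N$ and $\Delta\approx T/N$. Lemma \ref{strip} reads
\begin{equation}\label{BM}
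B_u\la NT^{-1/2}\big(\cM_u^+(a)+\cM_u^-(b)\big).
\end{equation}

\emph{The range $U\le N^{1/10}$.} Write
\[
B_u=\frac1u\sum_{l\bmod u}\sum_{x,y}a(x)\overline{b(y)}\,e\Big(\frac{(l+\beta_0)(y-x)}u\Big)\cK(x,y).
\]
The smooth kernel $\cK$ is bounded and supported on $x-y\ll UN$, so its operator norm is $O(UN)$. Integrate by parts in $x$, in $y$ and in the direction $(1,1)$. This shows that $\hat\cK(\xi,\xi')$ is negligible unless $\xi,\xi'\la U/N$ and $|\xi+\xi'|\ga U/N$. Thus one of $|\xi|,|\xi'|$ is $\approx U/N$. We use Lemma \ref{annulus} with $q\la U$ in that variable, and Parseval's identity in the other. Then $B_u\la UN\cdot(UN)^{1/2}\cdot N$, and $\sum_u|B_u|\la N^{11/4}$.

\emph{The range $N^{1/10}<U\le N^{7/20}$.} Here we use a Voronoi transformation, in the spirit of Jutila's method \cite{Jut}. The points counted in $\cM_u^\pm$ are $\alpha=(l-\beta_0)/u+\beta_1$ with $l$ modulo $u$. The variable $\beta_1$ lies in an interval of length $\la T/(UN)$, on which $|\beta_1|\approx U/N$. If $a$ has the first form, then $\hat{a_I}(\alpha)$ is negligible, because $\alpha+\alpha_0$ is at distance $\ga U/N$ from $\Z$.

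For the second form write $d(\alpha+\alpha_0)=r/q+\beta_2$, with $\beta_2=d\beta_1$ and $(r,q)=1$. For given $u$ there are $\la1$ values of $q$, all $\la U$, and each $r/q$ modulo $1$ occurs at most $d$ times. Poisson summation in $m_1,m_2$ gives
\begin{gather*}
|\hat{a_I}(\alpha)|=\frac1q\Big|\sum_{n_1,n_2}e\Big(-\frac{\overline rn_1n_2}q\Big)\mathcal I\Big(\frac{n_1}q,\frac{n_2}q\Big)\Big|,\\
\mathcal I(\xi_1,\xi_2)=\iint\psi(y)\chi(m)\,e\big(\beta_2m-\sqrt m(\xi_1y+\xi_2/y)\big)\,dm\frac{dy}y.
\end{gather*}
Here $\chi$ is flat at scale $UN$ about a point $m_I\approx N^2$. Integration by parts in $m_1,m_2$ restricts us to $\xi_1,\xi_2\la U$. Integration by parts in $y$ and then in $m$ restricts us to
\[
\xi_1y-\xi_2/y\la(U/N)^{1/2},\qquad\xi_1y+\xi_2/y-2\beta_2\sqrt{m_I}\la T/U.
\]
As $|\beta_2|\sqrt{m_I}\approx U$, these conditions confine $y$ to a set of measure $\la(UN)^{-1/2}$. Hence $\mathcal I\la(UN)^{1/2}$. They also force $\xi_1\xi_2=\beta_2^2m_I+O_*(T)$. So $n_1n_2$ is nonzero and lies in an interval of length $\la q^2T$. Orthogonality in $r$ and the divisor bound give
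\[
\sum_l|\hat{a_I}(\alpha)|^2\la\max_q\frac{UN}q\cdot q^2T\cdot qT\la U^3NT^2.
\]
There are $\la N/U$ intervals $I$, so $\cM_u^\pm\la UNT^3$. By \eqref{BM}, $\sum_u|B_u|\la U^2N^2T^{5/2}\ll N^{2.83}$.

\emph{The range $N^{7/20}<U\le N^{3/5-\eta/2}$.} Now $T\asymp U^3/N\ge N^{1/20}$. Write $\sum_u\cM_u^\pm(a)=\sum_I\int_0^1\mathfrak n_I|\hat{a_I}|^2$, where $\mathfrak n_I(\alpha)$ counts the pairs $(u,l)$. Let $Z=N^{1/1000}$. Apply Lemma \ref{count} to $g(u)=u\alpha+\beta\mp\phi_I(u)$ on $O(Z^2)$ intervals of length $\asymp U/Z^2$. Its first three terms total
\[
\la Z^2+\sqrt T/Z+TU/N\ll\sqrt T\,N^{-\eta}.
\]
The last term is always $\la\sqrt T/q$, so the intervals with $q>Z^3$ obey the same bound.

In all cases $\alpha-r/q\la N^{-1/5}$. If $|\alpha-r/q|\le N^{-9/10}$, then $|g'-r/q|\ga U/N$, and the last term is $\la T/U\ll\sqrt TN^{-1/5}$. Hence $\mathfrak n_I\la\sqrt TN^{-\eta}$ outside
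\[
\mathfrak E=\bigcup_{q\le Z^3}\bigcup_r\{\alpha:N^{-9/10}\le|\alpha-r/q|\le N^{-1/6}\},
\]
while $\mathfrak n_I\la Z^2\sqrt T$ on $\mathfrak E$. The partition of unity has negligible Fourier transform beyond $1/N$. So $\sum_I\int_{\mathfrak E}|\hat{a_I}|^2$ is bounded by a constant times the integral of $|\hat a|^2$ over the $1/N$-neighbourhood of $\mathfrak E$. By Lemma \ref{annulus} this is $\la Z^6N^{11/6}$. Thus $\sum_u\cM_u^\pm\la\sqrt TN^{2-\eta}$, and \eqref{BM} finishes the proof.
\end{proof}

Let $W\in C_c^\infty(\R)$ and $G_0\asymp K^{1/5+\eta/2}$. Sum $e(\beta''k)O(k)$ against $W((k-K)/G_0)$ over even $k$, by Poisson summation. Since $\pi-\vt_u\ga1$, only the zero frequency matters, and it is negligible unless $U\la N/G_0$. The result is $\ll G_0\sum_u|B_u|$ with weights $\omega_u$ of the permitted kind. For $\delta_0$ small in terms of $\eta$, Lemma \ref{short} gives
\begin{equation}\label{ODshort}
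\sum_kW\Big(\frac{k-K}{G_0}\Big)\mathcal{OD}_k(j)\ll G_0K^{1/2}Q^{-1}.
\end{equation}

\subsection{The Off-Diagonal for Almost All Weights}

\begin{lem}\label{smooth}
There is an absolute $c>0$ such that, if $\delta_0$ is small enough, the sum \eqref{Ok} satisfies $\sum_{k\asymp K}|O(k)|^2\ll N^{8-c}$ for all sequences $a,b\la1$ supported on $x\approx N^2$.
\end{lem}

\begin{proof}
Let $P=N^c\ge Q$, and suppose that the sum exceeds $N^8/P$. In this proof $\la$, $\approx$ and $O_*$ allow bounded powers of $P$. The exponents are absolute, so it suffices to reach a contradiction by a fixed power of $N$. We write $P_1,P_2,\dots$ for powers of $P$, each chosen large in terms of the estimates that precede it.

Write $y=x+uv$ and $\vt=\vt_u(x,y)$. For fixed $u,v$,
\begin{equation}\label{deriv}
\frac{d\vt}{dx}=-\frac{\sin\vt}{2\sqrt{xy}}.
\end{equation}
So the values of $\vt$ are spaced $\ga U/N^3$ apart. The large sieve and Minkowski's inequality give $\sum_k|O(k)|^2\la UN^7$. Hence $U\approx N$ and $\sin\vt\approx1$. The supports of $a,b$ now force $v\la N$. We may therefore remove the factor $W_0$ by Fourier inversion, at the cost of changing $\beta$.

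Replace $\overline b$ by $b$ and call the resulting sum $O_{a,b}(k)$. We use the inner product $\langle O,O'\rangle=\sum_{k\in\Z}W(k/K)O(k)\overline{O'(k)}$, with $W\in C_c^\infty(\R^+)$ a nonnegative majorant of the range of $k$. All sequences below are $\la1$ and supported in one fixed interval $\mathcal X$, on which $x\approx N^2$. Call a pair $(a,b)$ \emph{large} if $\|O_{a,b}\|^2\ga N^8$.

Given $(a,b)$, put $\Omega(\phi)=\sum_kW(k/K)\overline{O_{a,b}(k)}e^{ik\phi}$. Poisson summation and the spacing of the $\vt$ give $\Omega\la N^4$ and $\Omega'\la N^6$. For any $a_1$,
\begin{equation}\label{dual}
\langle O_{a_1,b},O_{a,b}\rangle=\sum_{u,v,x}a_1(x)b(y)e(\beta'u+\beta v)\Omega(\vt)=:N^6\sum_{x\in\mathcal X}a_1(x)\mathfrak D(x),
\end{equation}
where $\mathfrak D\la1$. A \emph{piecewise linear phase} is a function equal to $c_Ie(\alpha_Ix)$, with $|c_I|\le1$, on each of a sequence of consecutive intervals $I$ of a common length $\approx N$.

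\medskip
\emph{Claim. If $(a,b)$ is large, then $|\sum_xa(x)\overline{a_1(x)}|\ga N^2$ for some piecewise linear phase $a_1$.}
\medskip

We prove the claim in Steps 1--3 and deduce the lemma in Steps 4 and 5.

\emph{Step 1: differencing.} Let $\chi$ be a smooth bump of height $1$ supported in $[-1/P_1,1/P_1]$. Put $A(x)=N^{-1}\sqrt x\sum_na(n)\chi(x-n)$, so that $A,A'\la1$. Let $\mathcal A(\sigma)=A(\sigma^2)1_{\sigma>0}$, and define $\mathcal B$ from $b$ in the same way.

Take $a_1=a$ in \eqref{dual}. Since $\Omega(\vt)$ has $x$-derivative $\la N^4$, we may replace each term by its average against $\chi^2$ and keep the lower bound. Then substitute $\xi=\cot(\vt/2)\approx1$. We have
\[
\sqrt x=\sigma_-,\quad\sqrt y=\sigma_+,\quad\sigma_\pm:=\tfrac12(u\xi\pm v/\xi),\qquad\frac{dx}{\sqrt{xy}}=\frac{2\,d\xi}\xi.
\]
It follows that
\[
\int_{\xi\approx1}\Big|\sum_{u,v}e(\beta'u+\beta v)\mathcal A(\sigma_-)\mathcal B(\sigma_+)\Big|^2d\xi\ga N^4.
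\]
Cauchy--Schwarz in $u$ and van der Corput's inequality in $v$ give an integer $1\le l\la1$ with
\[
\Big|\int\sum_{u,v}\mathcal A(\sigma_-)\overline{\mathcal A}\Big(\sigma_--\frac l{2\xi}\Big)\mathcal B(\sigma_+)\overline{\mathcal B}\Big(\sigma_++\frac l{2\xi}\Big)d\xi\Big|\ga N^2.
\]

Average over the intervals $[\xi_0,\xi_0+1/(P_2N)]$. On each we may replace $l/2\xi$ by $l/2\xi_0$, since $\mathcal A',\mathcal B'\la N$. Put
\[
F(x)=\mathcal A(\sqrt x)\overline{\mathcal A}(\sqrt x-l/2\xi_0),\qquad F^*(y)=\mathcal B(\sqrt y)\overline{\mathcal B}(\sqrt y+l/2\xi_0).
\]
For each contributing pair $(u,v)$, the point $x=\sigma_-^2$ traces out an interval $X(u,v)$ of length $\approx N$. Its speed is constant up to a factor $1+O_*(1/N)$. Let $T(u,v)$ be the mean of $F(x)F^*(x+uv)$ over $X(u,v)$, and let $T=0$ for the other pairs. We conclude that
\begin{equation}\label{Tuv}
\Big|\sum_{u,v}T(u,v)\Big|\ga N^2
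\end{equation}
for $\xi_0$ in a set $\Xi$ of measure $\ga1$.

\emph{Step 2: two shifts.} The lattice of points $(pN^{-1/2},(p\xi_0^2-q)N^{1/2})$, $p,q\in\Z$, has covolume $1$. It has a nonzero vector shorter than $1/P_3$ only for $\xi_0$ in a set of measure $\la P_3^{-2}$. Remove this set from $\Xi$. A reduced basis then supplies integers with
\[
pq'-p'q=\pm1,\qquad p,q,p',q'\la N^{1/2},\qquad p\xi_0-q/\xi_0,\ \ p'\xi_0-q'/\xi_0\la N^{-1/2}.
\]
Let $M=\lfloor N^{1/2}/P_4\rfloor$, and for $0\le m,m'<M$ put
\[
(u_{mm'},v_{mm'})=(u,v)+m(p,q)+m'(p',-q').
\]
Such a shift changes the sum \eqref{Tuv} by $O_*(N^2/P_4)$. So $|\sum_{m,m'}T(u_{mm'},v_{mm'})|\ga M^2$ for $\ga N^2$ base points $(u,v)$. Fix one of them.

Changing $m$ moves $\sigma_-$ by $O_*(1/P_4)$, hence the endpoints of $X$ by $O_*(N/P_4)$. Changing $m'$ does the same to $\sigma_+$ and to the endpoints of $X+uv$. Let $F_{m'}$ be the restriction of $F$ to $X(u_{0m'},v_{0m'})$. Let $F^*_m$ be the restriction of $F^*$ to $X(u_{m0},v_{m0})+u_{m0}v_{m0}$. Then
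\[
\Big|\sum_{m,m'}\int F_{m'}(x)F_m^*(x+u_{mm'}v_{mm'})\,dx\Big|\ga NM^2.
\]
The product $u_{mm'}v_{mm'}$ equals $\mp mm'$ plus a function of $m$ plus a function of $m'$. Let $M\mathfrak m(\alpha)$ be the norm of the matrix $(e(\alpha mm'))_{m,m'}$, so that $\mathfrak m\le1$. Plancherel's theorem and Cauchy--Schwarz give
\[
\int_\R\mathfrak m(\alpha)^2|\hat{F_{m'}}(\alpha)|^2d\alpha\ga N
\]
on average over $m'$, and hence for $\ga M$ values of $m'$.

We have $\int|\hat{F_{m'}}|^2\la N$ and $F'\la1$. So we may restrict this integral to $\alpha\la1$ and $\mathfrak m(\alpha)\ga1$. For such $\alpha$ choose a reduced $r/s$ with $s\le M^2/P_5$ and $|\alpha-r/s|\le P_5/(sM^2)$. Then
\[
M^2\mathfrak m(\alpha)^2\ll\sum_{|n|<M}\min(M,\|n\alpha\|^{-1})\ll(M/s+1)(M+s\log2s),
\]
which forces $r,s\la1$. These $\alpha$ form a set of measure $\la1/N$, so $|\hat{F_{m'}}(\alpha)|\ga N$ for one of them.

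A pair $(u_{0m'},v_{0m'})$ arises from at most $M$ base points. By the pigeonhole principle we can therefore fix $r/s$, and shrink $\Xi$, so that the following holds. For each $\xi_0\in\Xi$ there are $\ga N^2$ pairs $(u,v)$ with
\[
\Big|\int_{X(u,v)}F(x)e(\alpha x)\,dx\Big|\ga N\quad\text{for some }\alpha=r/s+O_*(1/N).
\]

\emph{Step 3: averaging over $\xi_0$.} Let $H=\lfloor N/P_6\rfloor$, and average the last integral over windows $[x_0,x_0+H]$. On such a window $e((\alpha-r/s)x)$ is constant up to $O_*(1/P_6)$, and
\[
F(x)=A(x)\overline{A(x-h)}+O_*(1/P_6),\qquad h=l\sqrt{x_0}/\xi_0-l^2/4\xi_0^2.
\]
A given $x_0$ lies in $\la N$ of the intervals $X(u,v)$, since $u$ determines $v$ up to $O_*(1)$. So for $(\xi_0,x_0)$ in a set of measure $\ga N^2$, the inner integral below is $\ga N$ in modulus. As $|\partial h/\partial\xi_0|\approx N$, we obtain
\[
\int\int_{h\la N}\Big|\int_{x_0}^{x_0+H}A(x)\overline{A(x-h)}e(rx/s)\,dx\Big|^2dh\,dx_0\ga N^5.
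\]
By Plancherel's theorem the $h$-integral is $\la N\sup_\alpha|\int_{x_0}^{x_0+H}A(x)e(\alpha x)dx|^2$. Hence
\[
\sup_\alpha\Big|\sum_{x_0<n\le x_0+H}a(n)e(\alpha n)\Big|\ga N
\]
for $x_0$ in a set of measure $\ga N^2$. Fixing a suitable class of $x_0$ modulo $H$ proves the claim.

\emph{Step 4: replacing $a$ and $b$.} Let $(a,b)$ be large. Taking $a_1=a$ in \eqref{dual} shows that $\sum|\mathfrak D|^2\ga N^2$ and $\|O_{a,b}\|^2\la N^8$. Taking $a_1=\overline{\mathfrak D}$ and applying Cauchy--Schwarz shows that $(\overline{\mathfrak D},b)$ is large. The claim gives a piecewise linear phase $a_1$ with $|\sum a_1\mathfrak D|\ga N^2$. By \eqref{dual} once more, $(a_1,b)$ is large.

The substitution $v\mapsto-v$ exchanges the roles of the two sequences, so we can repeat this for $b$. We may thus assume that $a=c_Ie(\alpha_Ix)$ and $b=c_J'e(\alpha_J'y)$ are both piecewise linear phases.

\emph{Step 5: such a pair is not large.} Split the range of $k$ into $\la N$ blocks of length $\lfloor N\rfloor$, with starting points $k_0$. Put
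\[
\Sigma(k_0,\phi)=\sum_{\substack{u,v,x\\|\vt-\phi|\le1/N}}a(x)b(y)e(\beta'u+\beta v)e^{ik_0\vt}.
\]
Its Fourier coefficients in $\phi$ are $\frac{\sin(n/N)}{\pi n}O_{a,b}(k_0+n)$. By Parseval's identity,
\begin{equation}\label{gall}
\|O_{a,b}\|^2\ll N^2\int\sum_{k_0}|\Sigma(k_0,\phi)|^2d\phi.
\end{equation}

Fix $\phi$; we may assume $\sin\phi\approx1$. We have $u=(\sqrt x+\sqrt y)\tan(\vt/2)$ and $v=(\sqrt y-\sqrt x)\cot(\vt/2)$. So the intervals $I\ni x$ and $J\ni y$ determine $u,v$ up to $O_*(1)$. Let $x_I,y_J$ be their centres. By \eqref{deriv} and partial summation in $x$,
\[
\Sigma(k_0,\phi)\la\sum_{I,J}\min(N,\|\Phi_{IJ}\|^{-1}),\qquad\Phi_{IJ}=\alpha_I+\alpha_J'-\frac{k_0\sin\phi}{4\pi\sqrt{x_Iy_J}}.
\]
As $k_0$ varies, $\Phi_{IJ}$ moves in steps of size $\approx1/N$. Hence $\sum_{k_0}|\Sigma(k_0,\phi)|\la N^3$.

Next fix $k_0$ and $\zeta\ge1/N$. Suppose that $I,I'$ are $n\ge1$ intervals apart. Then $\Phi_{IJ}-\Phi_{I'J}$ is monotone in $J$, with steps of size $\approx n/N^2$ and total variation $\la1$. So $\|\Phi_{IJ}\|,\|\Phi_{I'J}\|\le\zeta$ holds for $\la\zeta N^2/n$ intervals $J$. Including $I=I'$, there are $\la\zeta N^3$ such triples $(I,I',J)$. By Cauchy--Schwarz, $\|\Phi_{IJ}\|\le\zeta$ holds for $\la\zeta^{1/2}N^2$ pairs. Summing dyadically over $\zeta$ gives $\Sigma(k_0,\phi)\la N^{5/2}$.

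Inserting both bounds in \eqref{gall}, we find $\|O_{a,b}\|^2\la N^{15/2}$. For small $c$ this is a contradiction.
\end{proof}

Lemma \ref{smooth} and Cauchy--Schwarz give, for small $\delta_0$,
\begin{equation}\label{ODall}
\sum_{K<k\le2K}|\mathcal{OD}_k(j)|\ll K^{3/2}Q^{-1}.
\end{equation}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\eta\le10^{-3}$, and for part (a) we take $\eta=10^{-3}$. Let $W$ and $G_0$ be as in \eqref{ODshort}. Say that an error term $E_k$ \emph{has size $\Theta$} if
\[
\sum_{K<k\le2K}|E_k|\ll\Theta K^{3/2}\qquad\text{and}\qquad\sum_kW\Big(\frac{k-K}{G_0}\Big)E_k\ll\Theta G_0K^{1/2}.
\]
Combine Lemmas \ref{RS} and \ref{diag} with \eqref{Nbound}, \eqref{split}, \eqref{ODshort} and \eqref{ODall}. For squarefree $j\le Q$ we obtain
\begin{equation}\label{twisted}
\sum_{f\in H_k}L_f\lambda_f^*(j)\nu_f(\psi_1)\nu_f(\psi_2)=\frac{\sqrt{\pi k}}j\Big(\frac\Pi4\big(e_j(0)\log k+C_j(Q)\big)+\mathcal Z_j\Big)+E_k,
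\end{equation}
where $E_k$ has size $j^CQ^{-1/3}$.

The left side does not depend on $Q$. Take any test functions with $\Pi\ne0$, and compare $Q$ with $Q'\in[Q,2Q]$ at the same $K$. This gives $C_j(Q)-C_j(Q')\ll j^CQ^{-1/3}$. Therefore $C_j(Q)=C_j+O(j^CQ^{-1/3})$ for some limit $C_j$, and we may use $C_j$ in \eqref{twisted}. In particular $c_*=0$ in Lemma \ref{diag}, and $C_1=3\gamma-2\log(4\pi)$.

The case $j=1$ now proves (a). For (b), cover $(K,K+G]$ by a smooth partition of unity into windows of length $G_0$. By Lemma \ref{RS} and \eqref{Nbound}, the two ends contribute $O(G_0K^{1/2+\eps})$, which is acceptable.

For (c) we approximate $1/L_f$ by a short Dirichlet polynomial, as is done in \cite{SaZ}. Comparing Euler factors shows that $\sum_j\mu(j)\lambda_f^*(j)j^{-s}$ equals $L(s,\sym^2f)^{-1}$ times a product that is bounded for $\Re s\ge3/4$. Its value at $s=1$ is $\zeta(2)/L_f$.

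By \cite{HT}, the $L$-functions of the cuspidal representations of $GL_3$ over $\mathbb Q$ with trivial central character and analytic conductor at most $X$ have in total $\ll(XT)^{C(1-\sigma)+\eps}$ zeros with real part at least $\sigma$ and height at most $T$. Distinct forms of level one have distinct symmetric squares. Hence there is $c>0$ such that, for all but $O(K^{1/10})$ forms of weight at most $3K$, $L(s,\sym^2f)$ has no zero with $\Re s\ge1-2c$ and $|{\rm Im}\,s|\le K$.

For these forms, the Borel--Carath\'eodory and three circles theorems give $L(s,\sym^2f)^{-1}\ll K^\eps$ when $\Re s\ge1-c$ and $|{\rm Im}\,s|\le K/2$. A contour shift then yields, for $Z\le Q$,
\[
\frac{L_f}{\zeta(2)}\sum_j\frac{\mu(j)\lambda_f^*(j)}jW_0\Big(\frac jZ\Big)=1+O(K^\eps Z^{-c}).
\]
For the exceptional forms the left side is $O(K^\eps)$. They satisfy $\nu_f(\psi)\ll K^{1/4+\eps}$, by the bound $\int_0^\infty|f(iy)|^2y^k\,dy/y\ll k^{1/4+\eps}$ of Blomer, Khan and Young \cite{BKY}. So together they contribute $O(K^{3/5+\eps})$.

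Let $Z$ be a sufficiently small power of $Q$. Multiply \eqref{twisted} by $\mu(j)W_0(j/Z)/(\zeta(2)j)$ and sum over $j$. By the preceding paragraph and \eqref{Nbound}, the left side becomes $V_k^\circ$ up to an error of size $K^{-\delta}$, for some $\delta>0$. On the right we use
\[
\frac1{\zeta(2)}\sum_j\frac{\mu(j)e_j(s)}{j^2}W_0\Big(\frac jZ\Big)=\mathcal C(s)+O(Z^{-1/3})\qquad(|\Re s|\le1/2).
\]
We obtain $M_k^\circ$ up to an error of size $K^{-\delta}$, but with $c_0$ replaced by a number $c_0(Z)$ that depends only on $Z$. Comparing $Z$ with $Z'\in[Z,2Z]$ as before shows that $c_0(Z)$ converges at a power rate. Let $c_0$ be its limit. The passage to sharp intervals is the same as in (b), since $L_f\gg k^{-\eps}$. This proves (c).
\end{proof}

\end{document}
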